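\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\begin{center}
{\LARGE\bf Clifford Modules and\\[2mm] Extended SuperKdVs up to $N=12$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

We determine how many linear supersymmetries a KdV system can carry when
its fields have the weights of a superconformal algebra and its momentum
and supercharges are conserved. Such a system exists if and only if
$N\le 12$. The $N=12$ equations are given explicitly. The octonionic $N=8$
KdV of Carrion, Rojas and Toppan is shown to commute with at most one of
its eight supersymmetries. No other system of $8$ bosonic and $8$ fermionic
real fields can replace it, and we construct a minimal $N=8$ superKdV with
$16+16$ fields. For the Gardner bracket the sharp bounds are $N\le6$ for
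KdV and $N\le8$ for mKdV. If non-positive weights are allowed, a superKdV
with a conserved quadratic energy exists for every $N$.

\section{Introduction.}

Supersymmetric KdV equations are well understood for $N=1$ \cite{mr},
$N=2$ \cite{lm}, $N=3$ \cite{bik} and $N=4$ \cite{di}. Their standard
construction uses a centrally extended superconformal algebra as Poisson
bracket. It stops at $N=4$, where the central extensions stop \cite{gls}.

Two proposals go further. Gates and Rana \cite{gr} suggested equations for
arbitrary $N$ and worked them out for $N\le4$. Carrion, Rojas and Toppan
\cite{crt} gave up the Jacobi identity and used the non-associative algebra
of \cite{eng}. They obtained a system of $8+8$ fields, presented there and
in \cite{crt2} as the first $N=8$ superKdV.

In this paper we reach $N=12$ and prove that this value is optimal for the
type of field content used in \cite{crt}. We ask directly whether the flow
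commutes with the supersymmetries, so that no assumption on a Poisson
bracket or on integrability is needed.

The same question forces a correction to \cite{crt}. Without the Jacobi
identity, an invariant hamiltonian need not generate an invariant flow, and
in this case it does not. We show that the defect cannot be repaired with
$8+8$ fields, and we repair it with $16+16$.

Some restriction on the fields is needed to make the problem meaningful.
One can always let the KdV field be a superfield, in the manner of
\cite{bb}. For instance $\dot u=u'''+6uu'$, with $u$ chiral, is
supersymmetric for any even $N$. This is a triangular system, consisting of
KdV and its linearizations, and its weights grow with $N$. The systems of
Sections 4 and 5 have instead a single field of top weight $2$, like a
superconformal algebra.

Our tools are the correspondence between one-dimensional supermultiplets
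and Clifford modules \cite{pt,dor} and the symbolic calculus of
differential polynomials \cite{gd}. That extended supersymmetry restricts
interactions is familiar from supersymmetric mechanics, see
\cite{pss,krt,ils}. Here the restriction takes the form of a degree bound
valid for all multiplets, which chiral superfields saturate.

\section{On Supermultiplets and Clifford Modules.}

We consider finitely many real fields $\Phi_i$ of weights
$\Delta_i\in\frac12\mathbb Z$. Integer weights are bosonic, the others are
fermionic, and $\partial=\partial_x$ has weight $1$. The supersymmetries
$\delta_1,\dots,\delta_N$ are odd real derivations of weight $\frac12$.
They commute with $\partial$, act \emph{linearly} on the fields, as in
\cite{crt,gr}, and satisfy
\begin{equation}
\delta_a\delta_b+\delta_b\delta_a=2\delta_{ab}\,\partial .\label{susy}
\end{equation}

An \emph{$N$-extended superKdV} is a local polynomial system
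$\dot\Phi_i=F_i$, with $F_i$ of weight $\Delta_i+3$, which commutes with
every $\delta_a$ and contains KdV. The last condition means that all fields
but one, called $T$, can be consistently set to zero, leaving
\begin{equation}
\dot T=T'''+6TT'\label{kdv}
\end{equation}
up to a rescaling of $t$ and $T$. We say that the system is of
\emph{superconformal type} if
\begin{itemize}
\item[i)] its fields are $T$, of weight $2$, exactly $N$ fields $Q_a$ of
weight $\frac32$, and any number of fields of weight $1$ or $\frac12$;
\item[ii)] $\int T\,dx$ and $\int Q_a\,dx$ are conserved, that is, $\dot T$
and $\dot Q_a$ are total derivatives.
\end{itemize}

Let $E$ be the graded real vector space with one basis vector $e_i$ for
each field. Homogeneity gives
$\delta_a\Phi_i=\sum_j(\gamma_a)_{ji}\,
\partial^{\Delta_i-\Delta_j+1/2}\Phi_j$
with constant matrices $\gamma_a$. Equation (\ref{susy}) says that
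$\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, so $E$ is a Clifford
module. Put $m_i=2\Delta_i-1$. Under the substitution
\[
\partial^p\Phi_i\mapsto n^{2p+m_i}e_i
\]
the derivative becomes $k=n^2$ and $\delta_a$ becomes $n\gamma_a$.

For a differential polynomial of degree $d$ we make this substitution in
each factor, with separate variables $n_1,\dots,n_d$, and then symmetrize
in the graded sense. The result, with values in $E^{\otimes d}$, is its
\emph{symbol}. If the weight is $w$, the symbol is homogeneous of degree
$2w-d$. On symbols $\partial$ acts as $\sum_r n_r^2$ and $\delta_a$ acts as
$\sum_r n_r\gamma_a^{(r)}$. Here $\gamma^{(r)}_a$ acts on the $r$-th factor
with the usual sign rule, so that operators on different factors
anticommute.

Since the $\delta_a$ are linear, the quadratic part of a superKdV commutes
with them by itself. Let $\nu^2=n_1^2+n_2^2$. Define $\hat F:E\to E\otimes
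E$ by letting $\hat Fe_l$ be $\nu^{-m_l}$ times the symbol of the quadratic
part of $F_l$. Then $\hat F$ is homogeneous of degree $5$, and
$\delta_aF_l=(\delta_a\Phi_l)^{\textstyle\cdot}$ gives
\begin{equation}
\big(n_1\gamma_a^{(1)}+n_2\gamma_a^{(2)}\big)\hat F=\nu\,\hat F\gamma_a .
\label{ward}
\end{equation}
The reduction (\ref{kdv}) requires
\begin{equation}
\text{coefficient of }e_T\otimes e_T\text{ in }\hat Fe_l
\;=\;3\,\delta_{lT}\,n_1^3n_2^3/\nu .\label{vertex}
\end{equation}

For the constructions we take $N=2p$ and set
$D_j=\frac12(\delta_{2j-1}+i\delta_{2j})$. Complex conjugation is denoted
by a bar and does not reverse the order of factors. The only non-zero
anticommutators are $\{D_j,\bar D_j\}=\partial$.

A chiral multiplet is generated by a complex field $A$ with $\bar D_jA=0$.
Its components are the $2^p$ fields $D_IA$, where $D_I$ is the ordered
product over $I\subset\{1,\dots,p\}$. Products of chiral expressions are
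chiral. If $R$ is chiral, the supersymmetries act on the $D_IR$ exactly as
on the $D_IA$. Hence $\dot A=R$ defines a supersymmetric flow on the
components. The same holds if $D_j$ and $\bar D_j$ are exchanged for some
values of $j$.

\section{The Octonionic $N=8$ KdV Revisited.}

The fields of \cite{crt} are $T$, $Q$, $Q_\alpha$, $J_\alpha$, with
$\alpha=1,\dots,7$. The supersymmetries defined there give
$\delta_\alpha J_\beta=\frac12(\delta_{\alpha\beta}Q-
C_{\alpha\beta\gamma}Q_\gamma)$, and they map the fermions to combinations
of $T$ and $J'_\gamma$. The octonionic structure constants include
$C_{123}=C_{165}=C_{246}=C_{354}=1$. The $N=8$ equations of that paper
contain the terms
\[
\dot J_\alpha=-4C_{\alpha\beta\gamma}J_\beta J_\gamma''+\dots,\qquad
\dot Q_\alpha=4C_{\alpha\beta\gamma}Q_\beta''J_\gamma+\dots
\]
We follow the monomial $J_4Q_5''$, to which no other terms contribute.
Since $\delta_1J_6=-\frac12Q_5$, its coefficient in $\delta_1(\dot J_2)$ is
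$+2$. Since $\delta_1J_2=-\frac12Q_3$, its coefficient in
$(\delta_1J_2)^{\textstyle\cdot}$ is $-2$. So $\delta_1$ does not commute
with the flow.

The supersymmetries that do commute with it form a $G_2$-invariant subspace
of ${\bf 1}\oplus{\bf 7}$. Therefore at most the one associated with the
octonionic identity survives. This failure does not depend on the choice of
hamiltonian or bracket.

\medskip\noindent{\bf Theorem 1.} {\em There is no $N=8$ superKdV with $8$
bosonic and $8$ fermionic real fields, whatever their weights. Every $N=8$
superKdV has at least $16+16$ real fields.}

\medskip\noindent{\em Proof.} A graded real module for eight Clifford
generators has dimension $8r+8r$, so the second statement follows from the
first. Suppose $r=1$. Choose a positive scalar product on $E$ for which the
$\gamma_a$ are symmetric and bosons are orthogonal to fermions. Let
$\omega$ be a unit vector orthogonal to all $e_i$ with $i\ne T$.

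Fix complex $n_1,n_2,\nu\neq0$ with $\nu^2=n_1^2+n_2^2$, and put
$W(x,y,z)=\langle x\otimes y,\hat Fz\rangle$, extending the scalar product
bilinearly. By (\ref{vertex}), $f=W(\omega,\omega,\omega)\ne0$. By
(\ref{ward}),
\begin{equation}
n_1W(\gamma_cx,y,z)+(-1)^{|x|}n_2W(x,\gamma_cy,z)=\nu W(x,y,\gamma_cz).
\label{w}
\end{equation}

The vectors $q_a=\gamma_a\omega$ form an orthonormal basis of the fermions.
Complete $\omega$ to an orthonormal basis $\omega,j_1,\dots,j_7$ of the
bosons. Then
\[
\gamma_aq_b=\delta_{ab}\,\omega+\sum_\alpha(L_\alpha)_{ab}\,j_\alpha,\qquad
\gamma_aj_\alpha=\sum_b(L_\alpha)_{ab}\,q_b .
\]
By the Clifford relations the $L_\alpha$ are antisymmetric, anticommute and
square to $-1$. Moreover $\sum_\alpha(L_\alpha)_{ab}^2=1$ for $a\neq b$.

The stabilizer of $\omega$ in $Spin(8)$ is $Spin(7)$. It acts on the
$j_\alpha$ as the $\bf 7$ and on the $q_a$ as the $\bf 8$. Averaging $W$
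over it preserves $f$ and the relations (\ref{w}), so we may take $W$
invariant. There is no invariant in ${\bf7}^{\otimes3}$, while
${\bf 8}\otimes{\bf 8}$ contains $\bf1$ and $\bf7$ once each. Thus
$W(j_\alpha,j_\beta,j_\gamma)=0$, the components with arguments
$\omega,j_\alpha,j_\beta$ vanish for $\alpha\ne\beta$, and
\begin{align*}
W(\omega,q_a,q_b)&=b_1\delta_{ab},& W(j_\alpha,q_a,q_b)&=c_1(L_\alpha)_{ab},\\
W(q_a,\omega,q_b)&=b_2\delta_{ab},& W(q_a,j_\alpha,q_b)&=c_2(L_\alpha)_{ab},\\
&& W(q_a,q_b,j_\alpha)&=c_3(L_\alpha)_{ab}.
\end{align*}

Apply (\ref{w}) to $(q_b,j_\alpha,j_\beta)$ and to
$(j_\alpha,q_b,j_\beta)$ with $\alpha\ne\beta$. After cancelling the
invertible matrix $L_\alpha L_\beta$ we get $n_2c_3=\nu c_2$ and
$n_1c_3=\nu c_1$. Hence $(c_1,c_2,c_3)=C\,(n_1,n_2,\nu)$ for some $C$.

Now take $a\ne b$. Apply (\ref{w}) to $(q_a,q_b,q_b)$ with $c=a$, to
$(q_a,q_b,q_a)$ with $c=b$, and to $(\omega,\omega,q_a)$ with $c=a$. This
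gives
\[
n_1b_1=n_2c_2+\nu c_3,\qquad n_2b_2=n_1c_1+\nu c_3,\qquad
\nu f=n_1b_2+n_2b_1 .
\]
With $k_r=n_r^2$ it follows that
\[
n_1n_2\nu\,f=2C\,(k_1^2+k_1k_2+k_2^2).
\]
The choice $k_1=1$, $k_2=e^{2\pi i/3}$ has $n_1n_2\nu\neq0$ and forces
$f=0$, a contradiction. $\Box$

\section{The Minimal $N=8$ SuperKdV.}

Take $p=4$ and write $\cD=D_1D_2D_3D_4$. Let $A$ be a bosonic chiral field
of weight $0$, so that $\bar\cD\cD A=\partial^4A$. Introduce a field $z$ of
weight $1$ by
\[
z'=\bar\cD\bar A .
\]
It is chiral, and $D_jz$ is, up to sign, a component $\bar D_k\bar D_l\bar
D_m\bar A$. Moreover
\begin{equation}
\cD A=\bar z',\qquad \bar\cD\bar z=A''' .\label{za}
\end{equation}
The supersymmetries close on the complex fields $A'$, $z$ and $D_IA$ with
$1\le|I|\le3$. Our equation is
\begin{equation}
\dot A'=R,\qquad
R=A''''+\tfrac32\,\bar\cD(\bar z^2)-3\,(zA')'' .\label{n8}
\end{equation}

\medskip\noindent{\bf Theorem 2.} {\em Write $\bar z=\tau+iJ$ and
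$T=\tau'$. In the variables $T$, $J$, $A'$, $D_IA$ $(1\le|I|\le3)$,
equation (\ref{n8}) is an $N=8$ superKdV of superconformal type. It has
$1,8,15,8$ real fields of weights $2,\frac32,1,\frac12$, which is the
minimal total $16+16$.}

\medskip\noindent{\em Proof.} The expression $R$ is chiral, so the flow is
supersymmetric. We must check that it is local and that it contains KdV.

Since $\bar z^2$ is antichiral,
$D_I\bar\cD(\bar z^2)=\pm\partial^{|I|}\bar D_{I^c}(\bar z^2)$, where $I^c$
is the complement of $I$. Thus $D_IR$ is a total derivative for $|I|\ge1$
and a second derivative for $|I|\ge2$. It follows that
$(D_IA)^{\textstyle\cdot}=\partial^{-1}D_IR$ is local for $|I|\geq1$, and
is a total derivative for $|I|=3$. For $|I|=4$ we obtain
\begin{equation}
\dot{\bar z}=\bar z'''+\tfrac32(\bar z^2)''-3\,\cD(zA').\label{zdot}
\end{equation}

Next we show that $\tau$ occurs only through its derivatives. Let $S$ be
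the derivation induced by a constant shift of $\tau$, so that
$Sz=S\bar z=1$. It commutes with $\partial$. It also commutes with the
supersymmetries, whose formulas contain $z$ only differentiated. By
(\ref{za}),
\[
SR=3\,\bar\cD\bar z-3A'''=0 .
\]
Hence $S$ annihilates every $D_IR$. It also annihilates the local
primitives used above, because $\partial$ is injective in positive weight.
So the system closes on the stated variables, and $\dot T$ and
$(D_IA)^{\textstyle\cdot}$ with $|I|=3$ are total derivatives of
polynomials in them.

Finally, assign $U(1)$ charges $1$ to $D_j$ and $-4$ to $A$, with opposite
charges for the conjugates. The flow preserves the charge, and $z$, $\bar
z$ are the only neutral fields. All charged fields can therefore be set to
zero. Then $\cD(zA')=z\bar z''$, and (\ref{zdot}) gives
\[
\dot T=T'''+\big(3T^2-3J'^2-6JJ''\big)',\qquad \dot J=J'''+6(TJ)' .
\]
Setting $J=0$ leaves (\ref{kdv}). $\Box$

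\section{The $N=12$ SuperKdV and the Bound on $N$.}

We now come to the main result.

\medskip\noindent{\bf Theorem 3.} {\em An $N$-extended superKdV of
superconformal type exists if and only if $N\le12$.}

\medskip
We begin with the construction. Take $p=6$ and write
\[
\cD=D_1D_2D_3,\qquad \cE=D_4D_5D_6 .
\]
Let $A$ and $B$ be complex bosonic fields of weight $-1$ with different
chiralities:
\[
\bar D_jA=0\ \ (j=1,\dots,6),\qquad
\bar D_jB=0\ \ (j=1,2,3),\qquad D_jB=0\ \ (j=4,5,6).
\]
The $N=12$ equations are
\begin{equation}
\boxed{\;\dot A=A'''+3\big(\bar\cE B\cdot\bar\cD\bar B\big)',\qquad
\dot B=B'''+3\big(\cE A\cdot\bar\cD\bar A\big)'.\;}\label{n12}
\end{equation}
Both $\bar\cE B$ and $\bar\cD\bar B$ are annihilated by all six
$\bar D_j$. Both $\cE A$ and $\bar\cD\bar A$ are annihilated by
$\bar D_1,\bar D_2,\bar D_3,D_4,D_5,D_6$. In each case three of the
operators square to zero against the prefactor, and the other three
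anticommute with it and annihilate the field. So each right hand side has
the chirality of its left hand side, and (\ref{n12}) commutes with all
twelve supersymmetries.

The components of $A$ and $B$ have weights from $-1$ to $2$. Replace each
component of non-positive weight by its lowest derivative of positive
weight. The supersymmetries raise the weight, so they close on the
resulting fields. The four factors in (\ref{n12}) are among these fields
and their conjugates, with weight $\frac12$. We obtain a local system in
which every right hand side is a total derivative. It has $4,24,124,104$
real fields of weights $2,\frac32,1,\frac12$.

The fields of weight $2$ are $T_A=\cD\cE A$ and $T_B=\cD\bar\cE B$. Set all
the others to zero. This is consistent, because a quadratic expression in
$T_A,T_B$ has weight at least $4$, while the flux of any other field has
weight less than $4$. In the expansion of
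$\cD\cE(\bar\cE B\cdot\bar\cD\bar B)$ only one term survives, namely
\[
-(\cD\bar\cE B)(\cE\bar\cD\bar B)=T_B\bar T_B .
\]
In the same way $\cD\bar\cE(\cE A\cdot\bar\cD\bar A)$ reduces to
$T_A\bar T_A$. Therefore
\[
\dot T_A=T_A'''+3(|T_B|^2)',\qquad \dot T_B=T_B'''+3(|T_A|^2)',
\]
and $T_A=T_B=T$ with $T$ real gives (\ref{kdv}).

It remains to remove the surplus fields of weights $2$ and $\frac32$. Fix
$N\le12$ and keep $\delta_1,\dots,\delta_N$. Define
$T=\frac12{\rm Re}(T_A+T_B)$ and introduce potentials of weight $1$ by
\[
U_1'={\rm Im}\,T_A,\qquad U_2'={\rm Im}\,T_B,\qquad
U_3'={\rm Re}(T_A-T_B).
\]
There is no field of weight $\frac52$, so the variation of a weight $2$
field is a total derivative. Thus the $\delta_aU_i$ are local, and
$\delta_aT=Q_a'$ defines linear expressions $Q_a$.

For a linear expression $q$ of weight $\frac32$, let $\rho_a(q)$ be the
coefficient of $T$ in $\delta_aq$. By (\ref{susy}),
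$\rho_a(Q_b)+\rho_b(Q_a)=2\delta_{ab}$. The matrix $\rho_a(Q_b)$ is the
identity plus a real antisymmetric matrix, so it is invertible. Since
$\rho$ vanishes on derivatives of weight $\frac12$ fields, we can choose
the $24$ fields of weight $\frac32$ to be the $N$ fields $Q_a$ together
with $24-N$ fields $q$ satisfying $\rho(q)=0$. For the latter $\delta_aq$
is a total derivative. We replace them by potentials $\chi$ of weight
$\frac12$, with $\chi'=q$.

The equations for $U_i$ and $\chi$ are local, because the system was in
conservation form. The algebra (\ref{susy}), the commutation with the flow
and the reduction to KdV all hold after one differentiation. They therefore
hold for the potentials as well. Conditions i) and ii) are now satisfied.
For $N=12$ there are $1,12,127,116$ real fields of weights
$2,\frac32,1,\frac12$. This proves the existence part of Theorem 3.

The converse follows from a bound on degrees. Below, the dot denotes the
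standard bilinear form on $\mathbb C^d$.

\medskip\noindent{\bf Lemma.} {\em Let $d\ge3$. Let $\Gamma_a(v)$,
$a=1,\dots,N$, be operators on a finite-dimensional complex space $M$,
linear in $v\in\mathbb C^d$, with
$\{\Gamma_a(v),\Gamma_b(v')\}=2\delta_{ab}\,v\cdot v'$. Let $W(v)$ be an
$M$-valued homogeneous polynomial of degree $m$. Suppose that on the cone
$v\cdot v=0$ we have $\Gamma_a(v)W(v)=0$ for all $a$, and that $W$ does not
vanish identically there. Then $N\le2m$.}

\medskip\noindent{\em Proof.} Choose a non-zero null vector $p_0$ with
$W(p_0)\ne0$. Choose a null vector $p_2$ with $2p_0\cdot p_2=-1$, and a
unit vector $p_1$ orthogonal to both. The curve $v(s)=p_0+sp_1+s^2p_2$ lies
on the cone.

The operators $X_a=\Gamma_a(p_2)\Gamma_a(p_1)$ commute with one another,
square to zero, and commute with $\Gamma_b$ for $b\neq a$. They satisfy
\[
[X_a,\Gamma_a(p_0)]=\Gamma_a(p_1),\qquad
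[X_a,\Gamma_a(p_1)]=2\Gamma_a(p_2),\qquad [X_a,\Gamma_a(p_2)]=0 .
\]
With $g(s)=\prod_a(1+sX_a)$ we get
$\Gamma_a(v(s))=g(s)\Gamma_a(p_0)g(s)^{-1}$, where $g(s)^{-1}=g(-s)$. So
$w(s)=g(-s)W(v(s))$ is a non-zero polynomial with coefficients in
$K=\bigcap_a\ker\Gamma_a(p_0)$.

For $y\in K$ the anticommutation relations give
\[
\Gamma_1(p_0)\cdots\Gamma_N(p_0)\,X_1\cdots X_N\,y
=\pm\Gamma_1(p_1)\cdots\Gamma_N(p_1)\,y .
\]
Each $\Gamma_a(p_1)$ is invertible, so $X_1\cdots X_N$ is injective on $K$.
Consequently $W(v(s))=g(s)w(s)$ has degree $N+\deg w\geq N$ in $s$. Its
degree is at most $2m$. $\Box$

\medskip
We apply the Lemma with $d=3$ and $M={\rm Hom}(E,E\otimes E)\otimes
\mathbb C$, setting
\[
\Gamma_a(v)Y=\big(v_1\gamma_a^{(1)}+v_2\gamma_a^{(2)}\big)Y
+iv_3(-1)^{|Y|}\,Y\gamma_a .
\]
These operators satisfy the required relations. The vector
$v=(n_1,n_2,i\nu)$ is null, and (\ref{ward}) reads $\Gamma_a(v)\hat F=0$.
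The coefficient of $e_i\otimes e_j$ in $\hat Fe_l$ has the form
\begin{equation}
n_1^{m_i}n_2^{m_j}\,\nu^{-m_l}\,P_{ijl}(n_1^2,n_2^2),\label{entries}
\end{equation}
with $P_{ijl}$ a polynomial.

For a system of superconformal type all $m_i$ lie between $0$ and $3$. If
$m_l\ge2$, then $\Phi_l$ is $T$ or one of the $Q_a$, and by ii) $P_{ijl}$
is divisible by $n_1^2+n_2^2=\nu^2$. Hence $\nu\hat F$ is given on the cone
by a homogeneous polynomial of degree $6$. It is non-zero by
(\ref{vertex}). The Lemma gives $N\le12$, which completes the proof of
Theorem 3.

The argument also gives a bound without conditions i) and ii). Suppose all
weights lie between $\Delta_-$ and $\Delta_+$, with corresponding values
$m_\pm$. By (\ref{entries}), $\nu^{m_+}(n_1n_2)^{-m_-}\hat F$ is a
polynomial of degree $5+m_+-2m_-$. So every superKdV satisfies
\begin{equation}
N\le12+4\Delta_+-8\Delta_- .\label{general}
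\end{equation}
The multiplets of \cite{gr} have $\Delta_-=1$ and $\Delta_+=2$. For $N>12$
they therefore carry no superKdV in the sense of Section 2.

\section{On Hamiltonian SuperKdVs with $N>4$.}

We now turn to hamiltonian structures. Brackets are written in
$\lambda$-notation, in which $\lambda^m$ stands for
$\partial_y^m\delta(x-y)$.

Take first fields of weights $\Delta_i\geq\frac12$ with the constant
bracket
\begin{equation}
\{\Phi_i{}_\lambda\Phi_j\}=\delta_{ij}\,\lambda^{2\Delta_i-1}.
\label{gardner}
\end{equation}
It satisfies the Jacobi identity. On a field $w$ of weight $1$ it is the
Gardner bracket. In this convention the hamiltonian need not be
homogeneous. A term $w^d$ in it produces the equation
\begin{equation}
\dot w=w'''+\kappa\,(w^{d-1})',\qquad\kappa\neq0,\label{gkdv}
\end{equation}
which is KdV for $d=3$ and mKdV for $d=4$.

\medskip\noindent{\bf Theorem 4.} {\em Let $d\ge3$. An extension of
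(\ref{gkdv}) with bracket (\ref{gardner}) and a local polynomial
hamiltonian invariant under $N$ linear supersymmetries requires $N\le2d$.
The value $N=2d$ is attained, with supersymmetries generated by local
conserved charges.}

\medskip\noindent{\em Proof.} The part of the hamiltonian density of degree
$d$ and weight $d$ is separately invariant up to total derivatives. Its
symbol is a polynomial of degree $d$, annihilated by
$\sum_rn_r\gamma_a^{(r)}$ on the cone $\sum_r n_r^2=0$. Its
$e_w^{\otimes d}$ component is a non-zero multiple of $n_1\cdots n_d$,
which does not vanish identically on the cone. The Lemma gives $N\le2d$.

For the construction take $p=d$ and $d$ fermionic chiral fields
$\Psi^1,\dots,\Psi^d$ of weight $\frac12$. Define fields $\Phi^r_I$ by
$D_I\Psi^r=\partial^{\lfloor|I|/2\rfloor}\Phi^r_I$. They are fermions of
weight $\frac12$ for even $|I|$ and bosons of weight $1$ for odd $|I|$.
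Apart from a derivative when they act on a boson, $D_j$ and $\bar D_j$ act
on the label $I$ as fermionic creation and annihilation operators.

Collect the real and imaginary parts into vectors $\psi$ and $u$. Then
$\delta_a\psi=G_au$ and $\delta_au=G_a^T\psi'$, with $G_a$ orthogonal.
Under (\ref{gardner}) these transformations are generated by
$\int\psi\cdot G_au\,dx$. Put
\begin{equation}
H=-\tfrac12\int(u'\cdot u'+\psi''\cdot\psi')\,dx
+\kappa\,{\rm Re}\int D_1\cdots D_d\big(\Psi^1\cdots\Psi^d\big)\,dx .
\label{det}
\end{equation}
The first integral is invariant by an integration by parts, and it
generates $\partial^3$. The second integrand is annihilated by each $D_j$,
and each $\bar D_j$ maps it to a total derivative. So $H$ is invariant. By
the Jacobi identity its flow commutes with the $\delta_a$.

A term of the second integrand is free of fermions only if each $\Psi^r$
receives exactly one $D_j$. These terms add up to $\pm\det(D_j\Psi^r)$, and
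we absorb the sign into $\kappa$. The remaining terms are at least
quadratic in the fermions. At the real point $D_j\Psi^r=w\,\delta_j^r$ the
gradient of ${\rm Re}\det$ is the real matrix $w^{d-1}\delta_j^r$. Setting
the other fields to zero is therefore consistent and gives (\ref{gkdv}).
$\Box$

\medskip
In particular (\ref{det}) is an $N=6$ KdV with $24+24$ real fields for
$d=3$, and an $N=8$ mKdV with $64+64$ real fields for $d=4$.

Our last construction stays closer to the scheme of \cite{crt}. It keeps a
single field of top weight $2$ and a quadratic energy, but admits
non-positive weights. It follows the interpretation of superKdV as an Euler
equation \cite{ok}.

We use the Lie conformal superalgebra $K_N$ \cite{fk}. It has one field
$\Phi_f$, of weight $2-r/2$, for each monomial $f$ of degree $r$ in the
Grassmann variables $\xi_1,\dots,\xi_N$. For $f,g$ of degrees $r,s$ the
bracket is
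\[
\{\Phi_f{}_\lambda\Phi_g\}=\big((r-2)\partial+(r+s-4)\lambda\big)\Phi_{fg}
+(-1)^r\sum_a\Phi_{\partial_af\,\partial_ag},
\]
where $\partial_a=\partial/\partial\xi_a$ and $\Phi_f$ is linear in $f$. It
satisfies the Jacobi identity for every $N$.

Put $T=-\frac12\Phi_1$, $Q_a=\Phi_{\xi_a}$ and
$\delta_a=\{\int Q_a\,dx,\cdot\}$. Then
$\delta_a\Phi_g=-\Phi'_{\xi_ag}-\Phi_{\partial_ag}$, and (\ref{susy})
holds. With $\sigma_r=(-1)^{r(r-1)/2}$ and a sum over ordered monomials,
define
\begin{equation}
H=\tfrac14\sum_f\sigma_r\int(\partial^r\Phi_f)\,\Phi_f\,dx,\qquad
\dot\Phi_f=\Phi_f'''+\{H,\Phi_f\}.\label{kn}
\end{equation}

\medskip\noindent{\bf Theorem 5.} {\em For every $N$, (\ref{kn}) is an
$N$-extended superKdV. It conserves $\int T\,dx$, $\int Q_a\,dx$ and $H$,
whose bosonic part is a sum of squares.}

\medskip\noindent{\em Proof.} Fix $a$ and pair the monomials as $f$ and
$g=\xi_af$, where $f$ has degree $r$ and does not contain $\xi_a$. Then
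$\delta_a\Phi_f=-\Phi_g'$ and $\delta_a\Phi_g=-\Phi_f$. This pair
contributes to $\delta_aH$ the amount
\[
-\tfrac12\big(\sigma_r+(-1)^{r+1}\sigma_{r+1}\big)
\int(\partial^{r+1}\Phi_g)\,\Phi_f\,dx=0 .
\]
Hence $\delta_aH=0$. By the Jacobi identity $\{H,\cdot\}$ commutes with
$\delta_a$, and so does $\partial^3$.

The flow $\{H,\cdot\}$ preserves $H$, $\int Q_a\,dx$ and $\int T\,dx$, the
last being the generator of translations. The flow $\partial^3$ preserves
all linear and quadratic functionals. For even $r$ the terms of $H$ equal
$\frac14\int(\partial^{r/2}\Phi_f)^2dx$.

Finally, $H$ is $\int T^2dx$ plus terms quadratic in the other fields, and
\[
\{\textstyle\int T^2dx,\Phi_f\}=2T\Phi_f'+(4-r)\,T'\Phi_f .
\]
So the other fields can be set to zero, and $T$ then obeys (\ref{kdv}).
$\Box$

\medskip
Formally, the dispersive term of (\ref{kn}) comes from adding to the
bracket a diagonal central term proportional to $\lambda^{3-r}$. This term
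is non-local for $r>3$, and no Jacobi identity is claimed for it. Unlike in
\cite{crt}, the supersymmetries remain derivations of the bracket.

\section{Conclusions.}

We have found the exact range of linear supersymmetry for KdV systems of
superconformal type. It is $N\le12$, and the endpoint is realized by
(\ref{n12}). The $N=8$ system of \cite{crt} has at most $N=1$
supersymmetry. A true $N=8$ system needs at least $16+16$ real fields, and
(\ref{n8}) attains this minimum within the superconformal type.

With the Gardner bracket the exact bounds are $N=6$ for KdV and $N=8$ for
mKdV, both realized by (\ref{det}). Arbitrarily large $N$ is possible, as
(\ref{kn}) shows, but by (\ref{general}) only if the range of weights grows
or moves downwards with $N$.

We do not claim that the new systems are integrable, and we have not given
a hamiltonian structure for (\ref{n8}) or (\ref{n12}). The bounds assume
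that the supersymmetries act linearly. Whether non-linear transformations
allow larger $N$ with the same field content remains open.

\end{document}
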